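\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}

\begin{document}

\title[Endomorphism algebras of congruent newforms]{On endomorphism
  algebras of congruent newforms: a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $f$ and $g$ be weight two newforms without complex
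  multiplication, with a common Nebentypus and coefficient field.
  Golfieri Madriaga, Pacetti and Villagra Torcomian showed, under a
  square-free condition on the levels, that a congruence between $f$
  and $g$ modulo a prime which is large in terms of $g$ forces the
  endomorphism algebra of $A_f$ to embed in that of $A_g$. We give a
  short proof of this theorem which does not use the structure theory
  of these algebras. The two algebras act on the same tangent space,
  where they are cut out by linear equations built from Fourier
  coefficients, and the embedding is an inclusion of solution sets.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a newform $g\in S_2(\Gamma_0(\tilde N),\varepsilon)$. For a
newform $h$ of weight two, write $K_h$ for the field generated by its
Fourier coefficients $a_n(h)$, write $A_h/\Q$ for its abelian variety,
and write $\rho_{h,\id p}$ for its Galois representation at a prime
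$\id p$ of $K_h$. For a field $L$ of characteristic zero put
$\End^0_L(A_h)=\End_L(A_h)\otimes\Q$; the subscript is omitted when
$L=\Qb\subset\CC$. Consider the newforms
$f\in S_2(\Gamma_0(N),\varepsilon)$ without complex multiplication
(CM) such that:
\begin{enumerate}[(i)]
\item $K_f=K_g$;
\item $N/\tilde N$ is a square-free integer;
\item $\bar\rho_{f,\id p}$ and $\bar\rho_{g,\id p}$ have isomorphic
  semisimplifications for some prime $\id p$ of $K_g$, of residue
  characteristic $p$.
\end{enumerate}

\vspace{5pt}

\noindent{\bf Question 1:} Once $p$ exceeds a bound depending on $g$
alone, must $\End_L^0(A_f)$ embed in $\End_L^0(A_g)$?

\vspace{5pt}

The main theorem of Golfieri Madriaga, Pacetti and Villagra Torcomian
\cite[Theorem 1.4]{GPV} says that it must, compatibly with the Galois
action, if $g$ has no CM. (We use the numbering of the arXiv version.)
Their proof, the only one we know of, rests on Ribet's structure
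theorem \cite[Theorem 5.1]{Ri80}, which presents $\End^0(A_f)$ as a
crossed product with one generator for each inner twist of $f$. They
bound the conductors of the inner twists, compute the fields of
definition of the generators, and study the levels of twists of
Steinberg representations. A variant of Hecke's bound then shows that
each inner twist of $f$ is one of $g$, and the embedding is defined
generator by generator.

We prove the same statement (Theorem~\ref{thm:main}), with no
hypothesis on $g$, by using equations in place of generators. The
tangent spaces of $A_f$ and $A_g$ are both equal to $K_g$, so the
endomorphisms of both varieties are matrices of the same size.
Consider the equations
\[
  u\,a_n=a_n\,\sigma_n(u)
\]
for a matrix $u$ over a cyclotomic field depending only on $g$, where
$\sigma_n$ raises roots of unity to the $n$-th power. By Schur's
lemma, the endomorphisms of $A_f$ solve the equations of $f$. By a
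direct computation with Fourier expansions, the solutions of the
equations of $g$ are endomorphisms of $A_g$. The equations are linear,
so finitely many suffice, and for large $p$ these finitely many are
the same for $f$ and for $g$. The embedding is therefore an inclusion
inside a matrix algebra, and so it is automatically injective,
multiplicative and Galois equivariant. We need neither the structure
theorem nor Hecke's bound, and we do not appeal to an isogeny theorem
in their place.

Several ingredients have a history. For prime $n$, the fact that
endomorphisms satisfy the equations is a form of \cite[Theorem
5.5]{Ri04}. Our use of Schur's lemma follows \cite[\S5]{Ri04}, and the
absence of ramification at semistable primes is a case of
\cite[Theorem 1.1]{Ri75}. Producing endomorphisms from the
translations $z\mapsto z+j/m$, after deleting the coefficients of
index not prime to $m$, is an idea of Shimura and Ribet
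\cite{Sh73,Ri80}. Brunault \cite{Br} gives a related adelic
description of the endomorphisms of modular Jacobians through their
action on differentials. The norm estimate which turns a congruence
into an equality is standard in the modular method, and is also used
in \cite{GPV}. We prove below what we need of all this. Our
contribution is the comparison of the two algebras through linear
equations, together with the direct proof that these equations are
sufficient.

The theorem was devised in \cite{GPV} for the study of the equations
$x^4+dy^2=z^p$ and $x^2+dy^6=z^p$, where it is used to settle the
following point.

\vspace{5pt}

\noindent{\bf Question 2:} Suppose that $A_f$ is isogenous over $\Qb$
to a power of an elliptic curve defined over a number field $K$. Is
the same true of $A_g$, and can the two curves be taken congruent
modulo $p$?

\vspace{5pt}

Section~\ref{sec:equations} recalls the standard facts on newforms
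that we use and contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:blocks} is a complement, in which a twisting argument
gives a positive answer to Question 2 for any $K$.

\section{Equations for endomorphisms}
\label{sec:equations}

Put $E=K_g$ and $r=[E:\Q]$, and fix a $\Q$-basis of $E$. For a field
$L$ of characteristic zero, the basis identifies $M_r(L)$ with the
algebra of $L$-linear maps of $E\otimes_\Q L$ to itself. Automorphisms
of $L$ act on $M_r(L)$ entry by entry, and $E\subset M_r(\Q)$ acts by
multiplication.

Let $h\in S_2(\Gamma_0(N_h),\varepsilon)$ be a newform with $K_h=E$.
We collect its $r$ conjugates in a single cusp form with values in
$E\otimes\CC\simeq\CC^r$,
\[
  \bh(z)=\sum_{n\ge1}a_n(h)\otimes e^{2\pi inz}.
\]
We regard $A_h$ as a quotient of $J_1(N_h)$, using the model of
$X_1(N_h)$ in which the rational differentials are those with rational
Fourier coefficients at $\infty$. The proof uses the following
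standard facts.
\begin{enumerate}[(a)]
\item The differentials of $A_h$ over $\Q$ are the forms
  $2\pi i\,\lambda(\bh(z))\,dz$, with $\lambda\colon E\to\Q$ linear.
  Dually, the tangent space of $A_h$ is $E$, and the Hecke action of
  $E\subset\End^0_\Q(A_h)$ on it is multiplication. The rational
  homology $\Lambda_h\subset E\otimes\CC$ of $A_h(\CC)$ is the
  $\Q$-span of the periods of $2\pi i\,\bh(z)\,dz$; it is $E$-stable,
  of dimension $2r$ over $\Q$ (\cite{Sh73}, \cite[\S12.3]{DI}).

\item The $E\otimes\Q_\ell$-module
  $H^1_{\text{\'et}}(A_{h,\Qb},\Q_\ell)(1)$ is free of rank two, with
  components the $\rho_{h,\id l}$ for $\id l\mid\ell$. At a prime
  $q\nmid\ell N_h$ they are unramified, and an arithmetic Frobenius
  has trace $a_q(h)$ and determinant $\varepsilon(q)q$. The conjugates
  of $a_q(h)$ have absolute value at most $2\sqrt q$
  (\cite[\S\S1.7, 3.1]{DDT}; see Remark~\ref{rem:model} for the
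  normalization).

\item If $q\ne\ell$ divides $N_h$ exactly once and does not divide the
  conductor of $\varepsilon$, then inertia at $q$ acts unipotently in
  $\rho_{h,\id l}$, every Frobenius element at $q$ has trace
  $(q+1)a_q(h)$, and $a_q(h)$ is a root of unity
  (\cite[Theorems 1.27 and 3.1]{DDT}).

\item If $h$ has no CM, then $\rho_{h,\id l}$ is absolutely
  irreducible on every open subgroup of $\Gal_\Q$
  (\cite[Propositions 4.2 and 4.4]{Ri77}).
\end{enumerate}

\begin{remark}
  \label{rem:model}
  Our model classifies elliptic curves with an embedding of
  $\mu_{N_h}$. Its congruence relation reads
  $T_q=\Ver+\langle q\rangle\Frob$ (\cite[\S3]{Gr},
  \cite[\S10.2]{DI}), and an arithmetic Frobenius acts on $H^1(1)$ as
  the transpose of $\Ver$. This is why $H^1(1)$, and not the Tate
  module, appears in (b). The model classifying points of order $N_h$
  is isomorphic to ours over $\Q$ by $z\mapsto-1/(N_hz)$. That map
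  preserves the span of the conjugates of $h$, so both models give the
  same abelian variety over $\Q$.
\end{remark}

The endomorphisms of $A_h$ are all defined over $\Qb$, and passing to
the tangent map is injective and Galois equivariant. Thus (a) gives
identifications
\begin{equation}
  \label{eq:tangent}
  \begin{aligned}
    \End^0(A_h)&=\{u\in M_r(\CC): u\Lambda_h\subset\Lambda_h\}
    \subset M_r(\Qb),\\
    \End_L^0(A_h)&=\End^0(A_h)\cap M_r(L),
  \end{aligned}
\end{equation}
the intersection being taken in $M_r(\overline L)$ after choosing an
embedding $\Qb\subset\overline L$.

Let $E'$ be the Galois closure of $E$, let $w$ be the number of roots
of unity in $E'$, and put
\[
  m=4w\tilde N,\qquad \zeta=e^{2\pi i/m}.
\]
These depend only on $g$. For $n\geq 1$ prime to $m$, let $\sigma_n$
be the automorphism $\zeta\mapsto\zeta^n$ of $\Q(\zeta)$, and consider
the following $\Q$-linear equation in the unknown
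$u\in M_r(\Q(\zeta))$:
\begin{equation}
  \tag{$*_{h,n}$}
  u\,a_n(h)=a_n(h)\,\sigma_n(u).
\end{equation}

\begin{lemma}
  \label{lemma:necessary}
  Let $f\in S_2(\Gamma_0(N),\varepsilon)$ be a newform without CM
  satisfying {\rm(i)} and {\rm(ii)}. Then every $u\in\End^0(A_f)$ lies
  in $M_r(\Q(\zeta))$ and satisfies $(*_{f,n})$ for all $n$ prime to
  $mN$.
\end{lemma}

\begin{proof}
  Embed $E'$ in $\Qb_2$. By (b),
  $H^1_{\text{\'et}}(A_{f,\Qb},\Qb_2)(1)=\bigoplus_\alpha V_\alpha$,
  where $E$ acts on the plane $V_\alpha$ through the embedding
  $\alpha\colon E\to E'$. Similarly,
  $\End^0(A_f)\otimes_\Q E'=\bigoplus_{\alpha,\beta}X_{\alpha,\beta}$,
  where $E$ acts on $X_{\alpha,\beta}$ through $\alpha$ on the left
  and through $\beta$ on the right. We let $\Gal_\Q$ act
  $E'$-linearly; it preserves each summand because it fixes $E$. By
  linearity it suffices to show that a non-zero
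  $u\in X_{\alpha,\beta}$ is fixed by $\Gal_{\Q(\zeta)}$ and satisfies
  the equations.

  Let $H\subset\Gal_\Q$ be an open subgroup fixing all endomorphisms.
  As $\End^0(A_f)\otimes\Qb_2$ acts faithfully on cohomology, pullback
  embeds $X_{\alpha,\beta}\otimes_{E'}\Qb_2$ in
  $\Hom_H(V_\alpha,V_\beta)$. By (d) and Schur's lemma,
  $X_{\alpha,\beta}$ is a line and $u^*\colon V_\alpha\to V_\beta$ is
  bijective. So $s(u)=\chi(s)u$ for a character
  $\chi\colon\Gal_\Q\to E'^\times$ of finite order, whence $\chi^w=1$.
  Since $s(u)^*=s\,u^*s^{-1}$, the map $u^*$ is an isomorphism
  \begin{equation}
    \label{eq:twist}
    V_\alpha\otimes\chi\simeq V_\beta .
  \end{equation}

  Let $s$ be an inertia element at a prime not dividing $2\tilde N$.
  By (ii), (b) and (c) it acts unipotently on $V_\alpha$ and
  $V_\beta$, so taking traces in \eqref{eq:twist} gives $2\chi(s)=2$.
  Hence $\chi$ is a Dirichlet character unramified outside
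  $2\tilde N$. For a prime $q\mid2\tilde N$ every element of
  $1+m\Z_q$ is a $w$-th power, so the conductor of $\chi$ divides $m$.
  Thus $\Gal_{\Q(\zeta)}$ fixes $u$. Finally, comparing the Euler
  factors of the two sides of \eqref{eq:twist} gives
  $\beta(a_n(f))=\chi(n)\alpha(a_n(f))$ for $n$ prime to $mN$, and so
  \[
    u\,a_n(f)=\beta(a_n(f))\,u=\alpha(a_n(f))\chi(n)\,u
    =a_n(f)\,\sigma_n(u).\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lemma:sufficient}
  If $u\in M_r(\Q(\zeta))$ satisfies $(*_{g,n})$ for all $n$ prime to
  $m$, then $u\in\End^0(A_g)$.
\end{lemma}

\begin{proof}
  For a weight two cusp form $\phi$ on a congruence subgroup $\Gamma$,
  with values in $E\otimes\CC$, let $\Lambda(\phi)$ be the $\Q$-span
  of the image of the period homomorphism
  $\gamma\mapsto2\pi i\int_{z_0}^{\gamma z_0}\phi(z)\,dz$ on $\Gamma$.
  This span is unchanged if $\Gamma$ is replaced by a subgroup of
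  finite index. It is therefore also unchanged if $\phi(z)$ is
  replaced by $\phi(z+x)$ with $x\in\Q$, since a rational translation
  conjugates $\Gamma$ into a commensurable group. Put
  \[
    \bg_0(z)=\sum_{(n,m)=1}a_n(g)\otimes e^{2\pi inz}
    =\sum_{d\mid m}\frac{\mu(d)}{d}\sum_{j=0}^{d-1}\bg(z+j/d).
  \]
  The second expression shows that $\Lambda(\bg_0)\subset\Lambda_g$.
  The $r$ components of $\bg_0$ are linearly independent: they are
  non-zero eigenvectors of the $T_q$ with $q\nmid m$, and their
  systems of eigenvalues are distinct by multiplicity one. The periods
  of $r$ independent holomorphic differentials on a compact Riemann
  surface span $\CC^r$ over $\mathbb R$. So
  $\dim_\Q\Lambda(\bg_0)\ge2r$, and $\Lambda(\bg_0)=\Lambda_g$.

  Write $u(1)=\sum_je_j\otimes\zeta^j$ with $e_j\in E$. Evaluating
  $(*_{g,n})$ at $1\in E$ gives
  $u(a_n(g))=\sum_je_ja_n(g)\otimes\zeta^{jn}$ for all $n$ prime to
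  $m$. In other words,
  \begin{equation}
    \label{eq:translates}
    u(\bg_0(z))=\sum_je_j\,\bg_0(z+j/m).
  \end{equation}
  Taking periods, we find
  $u\Lambda_g\subset\sum_je_j\Lambda_g\subset\Lambda_g$, and
  \eqref{eq:tangent} applies.
\end{proof}

We can now answer Question 1.

\begin{thm}
  \label{thm:main}
  For every newform $g\in S_2(\Gamma_0(\tilde N),\varepsilon)$ there
  is a constant $M_g$ with the following property. Let
  $f\in S_2(\Gamma_0(N),\varepsilon)$ be a newform without CM such
  that:
  \begin{enumerate}
  \item[\rm(i)] $K_f=K_g$;
  \item[\rm(ii)] $N/\tilde N$ is a square-free integer;
  \item[\rm(iii)] $\bar\rho_{f,\id p}$ and $\bar\rho_{g,\id p}$ have
    isomorphic semisimplifications for some prime $\id p$ of $K_g$ of
    residue characteristic $p>M_g$.
  \end{enumerate}
  Then for every field extension $L/\Q$ we have
  \[
    \End^0_L(A_f)\subset\End_L^0(A_g)
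  \]
  as $\Q$-subalgebras of $M_r(L)$. The inclusion is the identity on
  $K_g$, and it is $\Gal(L/\Q)$-equivariant when $L/\Q$ is Galois.
\end{thm}

\begin{proof}
  The space $M_r(\Q(\zeta))$ has finite dimension over $\Q$. Hence
  there is a $B\ge1$, depending only on $g$, such that the equations
  $(*_{g,n})$ with $n\le B$ imply all the others. Put
  \[
    M_g=(2B+2)^r.
  \]

  Let $q\le B$ be a prime not dividing $m$; note that $q\ne p$. Let
  $t$ be the trace of $\rho_{f,\id p}$ at a Frobenius element at $q$.
  By (b) and (c), $t=a_q(f)$ if $q\nmid N$, and $t$ is $q+1$ times a
  root of unity if $q\mid N$. The algebraic integer $t-a_q(g)\in E$
  lies in $\id p$ by (iii), and its conjugates have absolute value at
  most $2q+2$. Its norm is thus a multiple of $p$ of absolute value at
  most $M_g<p$, so $t=a_q(g)$. As $|a_q(g)|\le2\sqrt q<q+1$, this
  forces $q\nmid N$ and $a_q(f)=a_q(g)$. The two forms have the same
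  Nebentypus, so every $n\le B$ prime to $m$ is prime to $N$ and
  satisfies $a_n(f)=a_n(g)$.

  Now let $u\in\End^0(A_f)$. By Lemma~\ref{lemma:necessary}, $u$ lies
  in $M_r(\Q(\zeta))$ and satisfies $(*_{g,n})$ for all $n\le B$ prime
  to $m$, hence for all $n$ prime to $m$. By
  Lemma~\ref{lemma:sufficient}, $u\in\End^0(A_g)$. Intersecting with
  $M_r(L)$ as in \eqref{eq:tangent} gives the inclusion over $L$. On
  both sides the Galois action and the subfield $K_g$ are those of
  $M_r(L)$.
\end{proof}

\begin{remark}
  The constant can be made explicit. Both sides of
  \eqref{eq:translates} are cusp forms on $\Gamma_1(\tilde Nm^2)$, and
  a non-zero holomorphic differential on $X_1(\tilde Nm^2)$ has fewer
  than $\tilde N^2m^4$ zeros. So \eqref{eq:translates}, and with it
  the conclusion of Lemma~\ref{lemma:sufficient}, already follows from
  the equations with $n\le\tilde N^2m^4$. One may therefore take
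  $M_g=(2\tilde N^2m^4+2)^r$.
\end{remark}

\section{Application to building blocks}
\label{sec:blocks}

The next statement answers Question 2. For the Frey curves considered
in \cite{GPV}, whose residual representations are irreducible, it is
\cite[Proposition 2.3 and Theorem 2.12]{GPV}. There it is obtained
after determining the coefficient field and the inner twists of $f$.

\begin{coro}
  Let $f$, $g$ and $p$ be as in Theorem~\ref{thm:main}. Suppose that
  $A_f$ is isogenous over $\Qb$ to $C^r$, where $C$ is an elliptic
  curve without CM over a number field $K$. Then there is an elliptic
  curve $C_g$ over $K$ such that $A_g$ is isogenous over $\Qb$ to
  $C_g^r$, and such that $\bar\rho_{C,p}$ and $\bar\rho_{C_g,p}$ have
  isomorphic semisimplifications.
\end{coro}

\begin{proof}
  The space $W=\Hom_{\Qb}(C,A_f)\otimes\Q$ has dimension $r$ over
  $\Q$, and $X=\End^0(A_f)$ is its full algebra of $\Q$-linear maps.
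  Thus $W$ is a line over $E$, on which $\Gal_K$ acts through a
  character $\kappa\colon\Gal_K\to E^\times$ of finite order, and
  \[
    s(u)=\kappa(s)\,u\,\kappa(s)^{-1}\qquad(u\in X,\ s\in\Gal_K).
  \]
  By Theorem~\ref{thm:main}, the same formula holds when $X$ is viewed
  inside $\End^0(A_g)$.

  Let $h\in\{f,g\}$. After an isogeny over $\Q$ we may assume that the
  ring of integers of $E$ acts on $A_h$. Let $A_h'/K$ be the twist of
  $A_h$ in which $s\in\Gal_K$ acts on points by
  $x\mapsto\kappa(s)^{-1}s(x)$. By the displayed formula, all elements
  of $X\simeq M_r(\Q)$ are defined over $K$ on $A_h'$. Since
  $\dim A_h'=r$, it follows that $A_h'$ is isogenous over $K$ to
  $C_h^r$, compatibly with the action of $X$, for an elliptic curve
  $C_h/K$. The group $\Gal_K$ acts trivially on $\Hom_{\Qb}(C,A_f')$,
  so we may take $C_f=C$. As $E\subset X$, we can compare the
  $\id p$-components of $H^1(1)$ for $A_h'$ and $C_h^r$, which gives
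  \[
    \rho_{h,\id p}|_{\Gal_K}\otimes\kappa\simeq
    \rho_{C_h,p}\otimes_{\Q_p}E_{\id p}.
  \]
  By (iii), $\bar\rho_{C,p}$ and $\bar\rho_{C_g,p}$ then have the same
  characteristic polynomials, and the Brauer--Nesbitt theorem finishes
  the proof.
\end{proof}

\end{document}
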